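\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{mainTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}^{\infty}_{\mathrm{vol}}}
\newcommand{\ZA}{Z_{\mathrm{Aut}}}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of centralizer rigidity]{A short proof of centralizer
rigidity for toral automorphisms with two-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
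Sandfeldt proved that a volume preserving $C^1$-small perturbation of an ergodic
irreducible automorphism of $\T^4$ has virtually trivial smooth centralizer
unless it is smoothly conjugate to the automorphism. We give a short proof of
this theorem, of its analogue on $\T^6$, and of the rigidity theorem in
arbitrary dimension from which both follow. The argument also gives more: for an
ergodic irreducible automorphism with two-dimensional center, a single commuting
diffeomorphism homotopic to a hyperbolic automorphism forces a smooth conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

The smooth centralizer $Z^\infty(f)$ of a diffeomorphism $f$ is the group of
$C^\infty$ diffeomorphisms that commute with $f$. It is \emph{virtually trivial}
if the powers of $f$ have finite index in it. Smale \cite{Sm} asked whether a
generic diffeomorphism commutes only with its powers, and Bonatti, Crovisier and
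Wilkinson \cite{BCW} showed that this is so in the $C^1$ topology. Algebraic maps
often have many more symmetries, and one can ask whether a perturbation that
keeps them must itself be algebraic. Call $L\in\GL(d,\Z)$ \emph{irreducible} if
its characteristic polynomial is irreducible over $\Q$. Near a hyperbolic
irreducible automorphism of $\T^d$, the question is settled by the global
rigidity theorem of Rodriguez Hertz and Wang \cite{RHW}. Its study for partially
hyperbolic maps was begun by Damjanovi\'c, Wilkinson and Xu \cite{DWX}; see
\cite{DWWX} for the general program.

Write $\Diff(\T^d)$ for the group of volume preserving $C^\infty$
diffeomorphisms. The following two theorems, in which $L$ need not be hyperbolic,
are due to Sandfeldt \cite{Sa}.

\begin{mainTheorem}\label{thm:four}
Suppose that $L\in\GL(4,\Z)$ is irreducible and ergodic. For every
$f\in\Diff(\T^4)$ sufficiently $C^1$-close to $L$, the group $Z^\infty(f)$ is
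virtually trivial or $f$ is $C^\infty$-conjugate to $L$.
\end{mainTheorem}

\begin{mainTheorem}\label{thm:six}
Suppose that $L\in\GL(6,\Z)$ is irreducible and ergodic and has no real
eigenvalue. For every $f\in\Diff(\T^6)$ sufficiently $C^1$-close to $L$, the
group $Z^\infty(f)$ is virtually trivial or $f$ is $C^\infty$-conjugate to $L$.
\end{mainTheorem}

This paper gives a shorter proof. Besides standard invariant manifold theory, it
relies on two results that \cite{Sa} also relies on: the minimality theorem of
Rodriguez Hertz \cite{RH} and the theorem of \cite{RHW}. No statement from
\cite{Sa} is used. In related recent work, Argentieri and Ulliana \cite{AU}
extend the minimality theorem to reducible automorphisms, and Petkovi\'c
\cite{Pe} computes the topological centralizer of non-accessible $C^{22}$-small
perturbations.

\subsection{Main results}

Let $L\in\GL(d,\Z)$ be irreducible and ergodic. We say that $L$ has
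\emph{two-dimensional center} if exactly two of its eigenvalues lie on the unit
circle. They correspond to an invariant plane $E^c$ on which $L$ is a rotation.
The centralizer $\ZA(L)$ of $L$ in $\GL(d,\Z)$ is a finitely generated abelian
group of rank $r_1+r_2-1$, where $L$ has $r_1$ real and $2r_2$ non-real
eigenvalues. If $f$ is homotopic to $L$, the action on homology is a homomorphism
$Z^\infty(f)\to\ZA(L)$, $g\mapsto g_*$. We write $\rank Z^\infty(f)$ for the rank
of its image.

\begin{theorem}\label{thm:inj}
Let $L$ be irreducible, and either hyperbolic or ergodic with two-dimensional
center. If $f\in\Diff(\T^d)$ is sufficiently $C^1$-close to $L$, then
$g\mapsto g_*$ is injective on a finite index subgroup of $Z^\infty(f)$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $L$ be irreducible and ergodic with two-dimensional center, and let
$f\in\Diff(\T^d)$ be sufficiently $C^1$-close to $L$. Suppose there is
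$g\in Z^\infty(f)$ such that $g_*$ is not an isometry of $E^c$, for instance one
for which $g_*$ is hyperbolic. Then $f$ is $C^\infty$-conjugate to $L$.
\end{theorem}

The elements of $\ZA(L)$ that are isometries of $E^c$ form a subgroup of rank at
most $(r_1+r_2-1)/2$, by Lemma \ref{lem:algebra}(iii). So Theorem \ref{thm:rigid}
has the following consequence.

\begin{theorem}\label{thm:rank}
Let $L$ be irreducible and ergodic with two-dimensional center, and let
$f\in\Diff(\T^d)$ be sufficiently $C^1$-close to $L$. If
$\rank Z^\infty(f)>(r_1+r_2-1)/2$, then $f$ is $C^\infty$-conjugate to $L$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:inj} is in \cite{Sa}. The conclusion of Theorem \ref{thm:rank}
is obtained there in two cases. In the first, the rank is maximal and no three
eigenvalues of $L$ have the same modulus. In the second, $d\geq6$, all
eigenvalues off the unit circle are real, the rank exceeds
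$(d-2)/2=(r_1+r_2-1)/2$, and $f$ is $C^5$-close to $L$. Theorem \ref{thm:rank}
contains both. We do not treat the further results of \cite{Sa} on symplectic
perturbations.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:four} and \ref{thm:six}]
By Kronecker's theorem, an ergodic $L$ has an eigenvalue off the unit circle.
Since $|\det L|=1$, it has one inside and one outside. Under the hypotheses of
either theorem, it follows that $L$ is hyperbolic or has two-dimensional center.
In the latter case $(r_1,r_2)$ is $(2,1)$ or $(0,3)$, so $r_1+r_2-1=2$.

Assume that $Z^\infty(f)$ is not virtually trivial. By Theorem \ref{thm:inj}, its
rank is at least $2$. If $L$ has two-dimensional center, Theorem \ref{thm:rank}
applies. If $L$ is hyperbolic, then $f$ is Anosov. Choose $g\in Z^\infty(f)$ such
that $L^ig_*^j$ has infinite order for all $(i,j)\neq(0,0)$. These automorphisms
are ergodic by Lemma \ref{lem:algebra}(i), so Theorem \ref{thm:RHW} applies.
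\end{proof}

\subsubsection{Strategy of proofs}

As in \cite{Sa}, the aim is to find an Anosov element in $Z^\infty(f)$. We use a
single function $\Phi:\R^d\to E^c\cong\C$, the center component of the Franks
semiconjugacy \cite{Fr} for $g$. It suffices to show that $\Phi$ is a local $C^1$
diffeomorphism along center leaves. There are three steps.

\begin{enumerate}
\item The pigeonhole principle shows that $\Phi$ does not vanish to infinite
order at the fixed point of $f$. Hence that point is repelling for $g$ inside its
center leaf.
\item Linearizing $g$ there turns $f$ into a rotation, and $\Phi$ intertwines
rotations with rotations. Combined with one holonomy map, this gives a $C^1$ map
$P$ of two real variables for which $\Phi\circ P$ is explicit. It follows that
$\Phi$ is a local diffeomorphism along the center at some point.
\item The set of such points is open, invariant and $su$-saturated, so it is
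everything by the minimality theorem.
\end{enumerate}

The linearization at the fixed point, and the idea of moving its invariant
circles by a holonomy, come from \cite{Sa}. So does the use of minimality for
Theorem \ref{thm:inj}. Recurrence arguments and Diophantine estimates related to
step (1) appear in \cite{RH}.

The saving comes from steps (1) and (3). In \cite{Sa}, bi-H\"older coordinates
are built along every Lyapunov foliation and used to bound the center Jacobian of
a specially chosen element of the centralizer. Step (1) replaces this, and it
works for any $g$ as in Theorem \ref{thm:rigid}. Area estimates are then used in
\cite{Sa} to prove that the semiconjugacy is injective on a whole center leaf,
and non-accessibility is used to get a minimal $\Z^d$-action on that leaf. Step
(3) makes these unnecessary, since one good point is now enough.

\subsubsection{Structure of the paper}

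Section \ref{sec:background} states the results that we quote. Theorem
\ref{thm:inj} is proved in Section \ref{sec:identity}. Section
\ref{sec:coordinate} constructs $\Phi$ and studies it near the fixed point, and
Section \ref{sec:conjugacy} proves Theorem \ref{thm:rigid}. The algebra is
collected in Appendix \ref{sec:algebra}.

\section{Notation and background}\label{sec:background}

\subsection{Perturbations of toral automorphisms}

Let $L$ be as in Theorem \ref{thm:inj}, with stable, center and unstable
subspaces $E^s,E^c,E^u$. Choose a Euclidean norm for which these subspaces are
orthogonal, $L|_{E^c}$ is an isometry, and
$\|L|_{E^s}\|,\|L^{-1}|_{E^u}\|<e^{-\kappa}$ for some $\kappa>0$. Put
\[
\varepsilon=\kappa/(2d).
\]
The projection of $x\in\R^d$ to $E^c$ is written $x^c$. If $\dim E^c=2$, we
identify $E^c$ with $\C$ so that $L$ acts as multiplication by a number
$\lambda$. It has modulus one and is not a root of unity. Each $M\in\ZA(L)$ then
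acts on $E^c$ as multiplication by a complex number $\mu(M)$.

Let $f\in\Diff(\T^d)$ be $C^1$-close to $L$. As $L-I$ is invertible, $f$ has
finitely many fixed points, and one of them is near $0$. After conjugating by a
small translation we have $f(0)=0$. The centralizer permutes the fixed points, so
\[
\Gamma=\{g\in Z^\infty(f): g(0)=0\}
\]
has finite index in $Z^\infty(f)$. For $g\in\Gamma$, let $M=g_*$, and let $F$ and
$G$ be the lifts of $f$ and $g$ to $\R^d$ that fix $0$. Then $FG=GF$, the maps
$F-L$ and $G-M$ are $\Z^d$-periodic and hence bounded, and $G$ is bi-Lipschitz.

From now on $C$ denotes a positive constant that may change from line to line. It
may depend on $f$ and $g$. The neighborhood of $L$ in which $f$ must lie depends
only on $L$.

The map $F$ is partially hyperbolic, with a splitting
$E^s_F\oplus E^c_F\oplus E^u_F$ close to that of $L$. These bundles are tangent
to $F$-invariant, $\Z^d$-periodic foliations $W^s,W^c,W^u$ of $\R^d$. An
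\emph{$su$-path} is a finite concatenation of arcs, called legs, each lying in a
leaf of $W^s$ or $W^u$. A set is \emph{$su$-saturated} if it contains $W^s(x)$
and $W^u(x)$ whenever it contains $x$.

\begin{proposition}\label{prop:standard}
If $f$ is sufficiently $C^1$-close to $L$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $\sigma=s,c,u$, each leaf of $W^\sigma$ is the graph of a
$1$-Lipschitz $C^2$ map $E^\sigma\to(E^\sigma)^\perp$. For $k\geq0$,
\begin{align*}
|F^kx-F^ky|&\leq e^{-\kappa k}|x-y| &&\text{if } y\in W^s(x),\\
|F^{-k}x-F^{-k}y|&\leq e^{-\kappa k}|x-y| &&\text{if } y\in W^u(x),\\
|F^{\pm k}x-F^{\pm k}y|&\leq e^{\varepsilon k}|x-y| &&\text{if } y\in W^c(x).
\end{align*}
\item These growth rates characterize the leaves. In particular, for
$g\in\Gamma$ we have $G(W^\sigma(x))=W^\sigma(Gx)$.
\item For all $p,q\in\R^d$, an $su$-path with two legs and length at most
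$C|p-q|$ joins $q$ to a point of $W^c(p)$.
\item If $y\in W^\sigma(x)$ with $\sigma=s$ or $u$, then sliding along $W^\sigma$
defines a $C^1$ diffeomorphism $W^c(x)\to W^c(y)$ sending $x$ to $y$, called the
holonomy. If $|x-y|\leq1$, it is $C$-bi-Lipschitz on the unit ball about $x$.
\end{enumerate}
\end{proposition}

Parts (a)--(c) are invariant manifold theory \cite{HPS}, and (d) is
\cite[Theorem B]{PSW}. The normal hyperbolicity and bunching conditions they
require hold because $Df$ is nearly isometric on the center bundle. For the
present setting see \cite[Section 2]{RH} or \cite[Section 3]{AU}.

\begin{theorem}[Rodriguez Hertz {\cite[Section 4]{RH}}]\label{thm:RH}
Let $f\in\Diff(\T^d)$ be sufficiently $C^1$-close to $L$. Let $X\subset\R^d$ be
non-empty, $\Z^d$-periodic, $F$-invariant and $su$-saturated. If $X$ is open or
closed, then $X=\R^d$.
\end{theorem}

The open and closed versions are equivalent by taking complements. For hyperbolic
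$L$ the statement is immediate from Proposition \ref{prop:standard}(c). In
\cite{RH} the characteristic polynomial of $L$ is assumed not to be a polynomial
in $t^m$ for any $m\geq2$. This is automatic here: otherwise $e^{2\pi i/m}\lambda$
would be an eigenvalue, hence equal to $\lambda^{-1}$, and $\lambda$ would be a
root of unity. See also \cite[Theorem 3]{AU}, which does not make the assumption.

\subsection{Anosov actions of higher rank}

\begin{theorem}[Rodriguez Hertz and Wang {\cite[Theorem 1.1 and Lemma 2.9]{RHW}}]
\label{thm:RHW}
Let $f,g$ be commuting $C^\infty$ diffeomorphisms of $\T^d$, one of which is
Anosov. Suppose that $f_*^ig_*^j$ is ergodic for every
$(i,j)\in\Z^2\setminus\{0\}$. Then $f$ is $C^\infty$-conjugate to an affine map
with linear part $f_*$.
\end{theorem}

Since $f_*-I$ is invertible, this affine map is conjugate to $f_*$ by a
translation.

\section{Commuting maps homotopic to the identity}\label{sec:identity}

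\begin{proof}[Proof of Theorem \ref{thm:inj}]
We show that $g\mapsto g_*$ is injective on $\Gamma$. Let $g\in\Gamma$ have
$g_*=I$, and let $X$ be the set of fixed points of $G$. It is closed,
$\Z^d$-periodic and $F$-invariant, and it contains $0$. If $x\in X$ and
$y\in W^u(x)$, then $Gy\in W^u(x)=W^u(y)$. So for all $k\geq0$,
\[
e^{\kappa k}|Gy-y|\leq|F^kGy-F^ky|=|G(F^ky)-F^ky|\leq C,
\]
and therefore $Gy=y$. The same argument with $F^{-1}$ applies to $y\in W^s(x)$.
Thus $X$ is $su$-saturated, and $X=\R^d$ by Theorem \ref{thm:RH}.
\end{proof}

\section{A coordinate along the center foliation}\label{sec:coordinate}

In this section and the next, $L$, $f$ and $g$ are as in Theorem \ref{thm:rigid}.
Replacing $g$ by a positive or negative power, we may assume that $g\in\Gamma$
and that $\mu=\mu(M)$ satisfies $|\mu|>1$. Replacing $g$ by $f^jg$ does not
change $|\mu|$. Taking $j$ large, we may therefore also assume that
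\begin{equation}\label{eq:su}
DG \text{ uniformly contracts } E^s_F \text{ and uniformly expands } E^u_F.
\end{equation}

\begin{lemma}\label{lem:Phi}
There is a continuous map $\Phi:\R^d\to\C$ that is constant on $su$-paths and
satisfies
\[
\Phi(0)=0,\qquad \Phi(x+n)=\Phi(x)+n^c\ \ (n\in\Z^d),\qquad
\Phi\circ F=\lambda\Phi,\qquad \Phi\circ G=\mu\Phi .
\]
\end{lemma}

\begin{proof}
Put $\Phi_k(x)=\mu^{-k}(G^kx)^c$. Since $G-M$ and $F-L$ are bounded,
\[
|\Phi_{k+1}-\Phi_k|\leq C|\mu|^{-k},\qquad
|\Phi_k\circ F-\lambda\Phi_k|\leq C|\mu|^{-k}.
\]
Moreover $\Phi_k(0)=0$, $\Phi_k(x+n)=\Phi_k(x)+n^c$ and
$\Phi_k\circ G=\mu\Phi_{k+1}$. So the $\Phi_k$ converge uniformly to a continuous
map $\Phi$ satisfying the four identities. It is uniformly continuous, because
$\Phi(x)-x^c$ is periodic. For $y\in W^s(x)$ this gives
$|\Phi(x)-\Phi(y)|=|\Phi(F^kx)-\Phi(F^ky)|\to0$ as $k\to\infty$. For
$y\in W^u(x)$, use $F^{-k}$.
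\end{proof}

The next lemma shows that $\Phi|_{W^c(0)}$ does not vanish to infinite order
at $0$.

\begin{lemma}\label{lem:return}
For every large integer $N$ there is a point $z_N\in W^c(0)$, joined by an
$su$-path to a point of $\Z^d$, such that
\[
|z_N|\leq CN^{-1/(2d)},\qquad |\Phi(z_N)|\geq N^{-d}.
\]
Here $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Fix a unit vector $v\in E^s$. For $0\leq i\leq N$, let $p_i$ be the point of the
graph $W^s(0)$ lying over $iv$. These points have norm at most $2N$ and mutual
distances at least $1$. By the pigeonhole principle on $\T^d$, there are
$i\neq j$ and $n\in\Z^d$ such that $p=p_i$ and $q=p_j+n$ satisfy
$|p-q|\leq CN^{-1/d}$. For large $N$ this forces $0<|n|\leq5N$. Since
$q\in W^s(n)$, Proposition \ref{prop:standard}(c) gives an $su$-path from $n$ to
a point $p'\in W^c(p)$ with $|p-p'|\leq CN^{-1/d}$.

Let $k$ be the least integer with $e^{\kappa k}\geq2N$. Then $F^kp\in W^s(0)$ and
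$|F^kp|\leq1$. By the choice of $\varepsilon$ we have
$e^{\varepsilon k}\leq CN^{1/(2d)}$, so
\[
|F^kp-F^kp'|\leq e^{\varepsilon k}|p-p'|\leq CN^{-1/(2d)}.
\]
Let $z_N$ be the image of $F^kp'$ under the stable holonomy
$W^c(F^kp)\to W^c(0)$. By Proposition \ref{prop:standard}(d),
$|z_N|\leq CN^{-1/(2d)}$. An $su$-path joins $z_N$ to $F^kn=L^kn\in\Z^d$, so
$\Phi(z_N)=\lambda^kn^c$. By Lemma \ref{lem:algebra}(ii),
$|\Phi(z_N)|\geq C^{-1}N^{-(d-2)/2}$, which is at least $N^{-d}$ for large $N$.
\end{proof}

Both $F$ and $G$ preserve $W^c(0)$ and fix $0$. The restriction of $D_0F$ to
$E^c_F(0)$ is close to $L|_{E^c}$, so its eigenvalues are not real. Project
$W^c(0)$ to $E^c$ and make a real linear change of coordinates. This gives a
bi-Lipschitz $C^2$ identification of $W^c(0)$ with $\C$ in which $D_0F$ is
multiplication by some $a\in\C\setminus\R$. Since $D_0G$ commutes with $D_0F$, it
is multiplication by some $b\in\C$. We use this identification in the next two
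proofs.

\begin{lemma}\label{lem:repel}
We have $|b|>1$.
\end{lemma}

\begin{proof}
Suppose that $|b|\leq1$, and let $\eta>0$. There is $r>0$ such that
$|Gz|\leq e^\eta|z|$ whenever $|z|\leq r$. Given $0<|z|\leq r$, let $k$ be the
largest integer with $e^{\eta k}|z|\leq r$. Then $|G^kz|\leq r$, and hence
\[
|\Phi(z)|=|\mu|^{-k}|\Phi(G^kz)|\leq C_\eta|z|^{(\log|\mu|)/\eta}
\]
with $C_\eta$ independent of $z$. If $(\log|\mu|)/\eta>2d^2$, this contradicts
Lemma \ref{lem:return}.
\end{proof}

\begin{lemma}\label{lem:rotation}
There are $\omega\in\R$ and a $C^1$ diffeomorphism $\psi$ from a neighborhood of
$0$ in $W^c(0)$ onto a disc $\Delta\subset\C$ centered at $\psi(0)=0$, such that
$h=\Phi\circ\psi^{-1}$ satisfies
\begin{equation}\label{eq:rotation}
h(e^{i\omega t}z)=e^{it}h(z)\qquad(z\in\Delta,\ t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
We linearize $G$ by the classical Koenigs limit (compare \cite{St}). Put
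$S=G^{-1}$ and $\beta=1/b$. By Lemma \ref{lem:repel} we can choose $\rho$ with
$\rho^2<|\beta|<\rho<1$. On a small disc about $0$ we have $\|D_zS\|\leq\rho$,
$|Sz|\leq\rho|z|$ and $\|D_zS-\beta\|\leq C|z|$. On this disc the maps
$\psi_k=\beta^{-k}S^k$ satisfy
\[
\|D_z\psi_{k+1}-D_z\psi_k\|
=|\beta|^{-k-1}\,\bigl\|(D_{S^kz}S-\beta)\,D_zS^k\bigr\|
\leq C(\rho^2/|\beta|)^k .
\]
So they converge in $C^1$ to a map $\psi$ with $\psi(0)=0$ and
$D_0\psi=\mathrm{id}$. For $z$ near $0$ we have
$S^kFz=FS^kz=aS^kz+O(\rho^{2k})$. Dividing by $\beta^k$ and letting $k\to\infty$
gives $\psi(Fz)=a\psi(z)$. Hence $h=\Phi\circ\psi^{-1}$ satisfies
$h(az)=\lambda h(z)$ near $0$.

If $|a|\neq1$, then $|h(z)|=|h(a^kz)|\to0$ for all small $z$, as $k\to+\infty$ or
as $k\to-\infty$. So $h$ vanishes near $0$, contrary to Lemma \ref{lem:return}.
Thus $|a|=1$, and $h(az)=\lambda h(z)$ on a small disc $\Delta$ centered at $0$.

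The pairs $(\alpha,\zeta)\in S^1\times S^1$ such that $h(\alpha z)=\zeta h(z)$ for
all $z\in\Delta$ form a closed subgroup, and hence a compact Lie group. It
contains $(a,\lambda)$, and $\lambda$ is not a root of unity, so it projects onto
the second factor. Therefore it contains a one-parameter subgroup of the form
$t\mapsto(e^{i\omega t},e^{it})$.
\end{proof}

\section{Smooth conjugacy when the centralizer is large}\label{sec:conjugacy}

Call $x\in\R^d$ \emph{regular} if $\Phi$ restricts to a $C^1$ diffeomorphism from
a neighborhood of $x$ in $W^c(x)$ onto an open subset of $\C$. In that case, let
$A_x:E^c_F(x)\to\C$ be the derivative of this restriction at $x$.

\begin{lemma}\label{lem:one}
There is a regular point.
\end{lemma}

\begin{proof}
Fix $N$ so large that $z_N\in\psi^{-1}(\Delta)$. Let $m\in\Z^d$ be joined to
$z_N$ by an $su$-path, and put $\tau=m^c=\Phi(z_N)\neq0$. Translation by $m$,
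followed by the holonomies along the legs of this path, is a $C^1$ map
$W^c(0)\to W^c(0)$. It sends $0$ to $z_N$ and adds $\tau$ to the value of $\Phi$.
In the chart $\psi$ it gives a $C^1$ map $T:\Delta'\to\Delta$, defined on a
smaller disc $\Delta'$ centered at $0$, with
\[
h\circ T=h+\tau .
\]
By Lemma \ref{lem:return} again, there is $z\in\Delta'$ with $w=h(z)\neq0$.
Define a $C^1$ map $P:\R^2\to\Delta$ by
\[
P(s,t)=e^{i\omega s}\,T(e^{i\omega t}z).
\]
By \eqref{eq:rotation}, the composition $Q=h\circ P$ is
\[
Q(s,t)=e^{is}(e^{it}w+\tau).
\]
The vectors $\partial_tQ=ie^{is}e^{it}w$ and
$\partial_sQ-\partial_tQ=ie^{is}\tau$ are independent over $\R$ whenever
$e^{it}w/\tau\notin\R$. So $Q$ is a diffeomorphism on some non-empty open set
$V\subset\R^2$.

In particular $P$ is injective on $V$. Take a point of $V$ where the rank of $DP$
is largest. The rank is constant near that point, so by injectivity and the
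constant rank theorem it equals $2$. Hence $P$ is a local $C^1$ diffeomorphism
there, and so is $h=Q\circ P^{-1}$ at the image point.
\end{proof}

\begin{lemma}\label{lem:all}
Every point is regular, and $\|A_x\|,\|A_x^{-1}\|\leq C$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
Let $U$ be the set of regular points. It is non-empty by Lemma \ref{lem:one}, and
it is $\Z^d$-periodic and $F$-invariant by Lemma \ref{lem:Phi}. It is
$su$-saturated, because holonomies are $C^1$ diffeomorphisms that preserve
$\Phi$. If $x\in U$, then $U$ contains a neighborhood of $x$ in $W^c(x)$. By
Proposition \ref{prop:standard}(c), every point close to $x$ is joined to this
neighborhood by two short legs. So $U$ is open, and $U=\R^d$ by Theorem
\ref{thm:RH}.

The norms of $A_y$ and $A_y^{-1}$ are bounded for $y$ near $x$ in $W^c(x)$. By
Proposition \ref{prop:standard}(d), they change by a bounded factor along each
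short leg. So they are bounded near $x$ in $\R^d$. They are also $\Z^d$-periodic,
and therefore bounded everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Differentiating $\Phi\circ G^k=\mu^k\Phi$ along center leaves gives
$A_{G^kx}\circ D_xG^k=\mu^kA_x$ on $E^c_F(x)$. By Lemma \ref{lem:all},
\[
|D_xG^k(v)|\geq C^{-2}|\mu|^k|v|\qquad(v\in E^c_F(x),\ k\geq0).
\]
Together with \eqref{eq:su}, this shows that $g$ is Anosov, with stable bundle
$E^s_F$ and unstable bundle $E^c_F\oplus E^u_F$. For $(i,j)\neq(0,0)$ the number
$\lambda^i\mu^j$ is not a root of unity. So $L^iM^j$ has infinite order, and it
is ergodic by Lemma \ref{lem:algebra}(i). By Theorem \ref{thm:RHW}, $f$ is
$C^\infty$-conjugate to $L$.
\end{proof}

\appendix

\section{Algebraic properties of irreducible automorphisms}\label{sec:algebra}

The following facts are classical. For (i) see \cite{KKS}. Part (ii) is a form of
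Katznelson's lemma \cite{Ka}. A special case of (iii) appears in \cite{Sa}.

\begin{lemma}\label{lem:algebra}
Let $L\in\GL(d,\Z)$ be irreducible and ergodic. In (ii) and (iii), assume also
that $L$ has two-dimensional center.
\begin{enumerate}[label=(\roman*)]
\item The group $\ZA(L)$ lies in $\Q[L]$ and is finitely generated abelian of
rank $r_1+r_2-1$. Its elements of infinite order are ergodic.
\item There is $C>0$ such that $|n^c|\geq C^{-1}|n|^{-(d-2)/2}$ for all
$n\in\Z^d\setminus\{0\}$.
\item The subgroup $K=\{M\in\ZA(L):|\mu(M)|=1\}$ has rank at most
$(r_1+r_2-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By irreducibility, $\Q[L]$ is a field of degree $d$, and $\Q^d$ is a
one-dimensional vector space over it. So every rational matrix commuting with $L$
lies in $\Q[L]$. Thus $\ZA(L)$ is the unit group of the order formed by the
integer matrices in $\Q[L]$, and Dirichlet's unit theorem gives its structure. If
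$M\in\ZA(L)$ has a $k$-th root of unity as an eigenvalue, then $M^k-I$ is a
non-invertible element of a field. Hence $M^k=I$.

(ii) Non-zero elements of $\Q[L]$ are invertible, so the integer vectors
$n,Ln,\dots,L^{d-1}n$ are linearly independent. Their determinant has absolute
value at least $1$. In a basis adapted to $E^s\oplus E^c\oplus E^u$, two
coordinates of each vector are $O(|n^c|)$ and the others are $O(|n|)$. Hence
$1\leq C|n^c|^2|n|^{d-2}$.

(iii) By irreducibility, a rational function over $\Q$ that vanishes at $\lambda$
vanishes at every eigenvalue of $L$. As $\lambda^{-1}=\bar\lambda$ is an
eigenvalue, the spectrum of $L$ is therefore invariant under
$\xi\mapsto\xi^{-1}$. So, up to complex conjugation, there are exactly
$\ell=(r_1+r_2-1)/2$ eigenvalues $\xi_1,\dots,\xi_\ell$ of modulus greater
than $1$.

Let $M=R(L)\in K$, with $R\in\Q[t]$. Then
$R(\lambda)R(\lambda^{-1})=|\mu(M)|^2=1$, so $R(\xi)R(\xi^{-1})=1$ for every
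eigenvalue $\xi$ of $L$. It follows that the homomorphism
\[
K\to\R^\ell,\qquad M\mapsto(\log|R(\xi_1)|,\dots,\log|R(\xi_\ell)|)
\]
determines the moduli of all eigenvalues of $M$. The elements of $K$ are integer
matrices that are simultaneously diagonalizable over $\C$, so bounded subsets of
$\R^\ell$ have finite preimage. The homomorphism thus has finite kernel and
discrete image, and $\rank K\leq\ell$.
\end{proof}

\end{document}
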